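\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{The exact threshold in the spectral chromatic critical edge theorem: theta graphs and odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Let $\theta_{r+1}$ be a cycle of length $r+3$ with a chord joining two vertices at distance two. Zhai and Lin proved that the Tur\'an graph $T_{n,2}$ uniquely maximizes the spectral radius among $\theta_{r+1}$-free graphs of order $n$ if $n\ge7r$ ($r$ even) or $n\ge10r$ ($r$ odd). For every $r\geq2$ we determine all $n$ for which this conclusion holds. The threshold has a closed form and equals $\frac{3+\sqrt5}{2}r+O(1)$. As a consequence, for every $n$, each graph $G\not\cong T_{n,2}$ of order $n$ with $\rho(G)\ge\rho(T_{n,2})$ has cycles of all lengths from $3$ to $\frac{3-\sqrt5}{2}n$, and we find the exact range of lengths that is forced. This sharpens the recent asymptotic solution by Ning and Zhai of Nikiforov's problem on consecutive cycles.

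\section{Introduction}

Let $T_{n,k}$ be the balanced complete $k$-partite graph of order $n$. Simonovits \cite{Si} showed that if $\chi(H)=k+1$ and the deletion of some edge lowers the chromatic number of $H$, then for large $n$ the graph $T_{n,k}$ has more edges than any other $H$-free graph of order $n$. Write $\rho(G)$ for the spectral radius of the adjacency matrix of $G$, and $Ex_{sp}(n,H)$ for the set of $H$-free graphs of order $n$ with the largest spectral radius. Work of Nikiforov \cite{N09} gives the spectral analogue $Ex_{sp}(n,H)=\{T_{n,k}\}$ when $n$ is exponentially large in $|H|$.

Zhai and Lin \cite{ZL} asked when a linear bound on $n$ suffices, and they treated two families. The first consists of the \emph{books} $B_{r+1}$, made of $r+1$ triangles on a common edge. They proved $Ex_{sp}(n,B_{r+1})=\{T_{n,2}\}$ for $n\ge\frac{13}2r$. The optimal constant $6$ has since been obtained by Li, Liu and Ning \cite{LLN}, building on Zhao, You, Zeng and Zhang \cite{ZYZZ}. The second family consists of the \emph{theta graphs} $\theta_{r+1}=\theta(1,2,r+1)$, in which two vertices are joined by internally disjoint paths of lengths $1$, $2$ and $r+1$.

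\begin{thm}[Zhai and Lin \cite{ZL}]\label{old}
If $r$ is even and $n\ge7r$, or $r$ is odd and $n\ge10r$, then $Ex_{sp}(n,\theta_{r+1})=\{T_{n,2}\}$.
\end{thm}

They also asked for the best constant, and we know of no later improvement. We determine the exact range. Since $\theta_2=B_2$ is a book, we take $r\ge2$. Put $k=\lfloor r/2\rfloor+1$ and
\[
n_0(r)=\begin{cases}
3k+\big\lfloor\sqrt{5k^2-6k+1}\big\rfloor&\text{if $r$ is even},\\[1mm]
3k+\big\lfloor\sqrt{5k^2-6k+4}\big\rfloor&\text{if $r\ge5$ is odd},\\
10&\text{if $r=3$}.
\end{cases}
\]

\begin{thm}\label{main}
Let $r\ge2$ and $n\ge3$. Then $Ex_{sp}(n,\theta_{r+1})=\{T_{n,2}\}$ if and only if $n\ge n_0(r)$.
\end{thm}

We have $n_0(r)\le(3+\sqrt5)k$ and $n_0(r)=\frac{3+\sqrt5}2r+O(1)$, where $\frac{3+\sqrt5}2\approx2.618$. For $r=2,\dots,10$ the values are $9,10,14,14,19,19,24,24,30$.

Theta graphs are closely tied to cycles of consecutive lengths. Nikiforov \cite{N08} asked for the largest $c$ such that, for each $\varepsilon>0$ and large $n$, the condition $\rho(G)>\rho(T_{n,2})$ forces cycles of all lengths up to $(c-\varepsilon)n$. His bound $c\ge\frac1{320}$ was raised to $\frac1{160}$ by Ning and Peng \cite{NP}, to $\frac17$ by Zhai and Lin \cite{ZL}, to $\frac14$ by Li and Ning \cite{LN}, and to $\frac13$ by Zhang \cite{Zh}. Recently Ning and Zhai \cite{NZ} proved $c=\frac{3-\sqrt5}2$ by means of the regularity lemma. Theorem \ref{main} removes both the $\varepsilon$ and the assumption that $n$ is large, as asked in \cite{ZL}, and it supplies a chord in each cycle of length at least four.

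\begin{cor}\label{cor1}
Let $G\not\cong T_{n,2}$ have order $n\ge7$ and $\rho(G)\ge\rho(T_{n,2})$. Then $G$ contains $\theta_{r+1}$ whenever $4\le r+3\le2\lfloor\frac{3-\sqrt5}4n\rfloor+2$. In particular, $G$ contains $C_\ell$ for all $3\le\ell\le\frac{3-\sqrt5}2n$.
\end{cor}

For $n<7$ the last range is empty. The exact form of the result is the following.

\begin{cor}\label{cor2}
Let $\ell\ge5$ and $n\ge3$. Every graph $G\not\cong T_{n,2}$ of order $n$ with $\rho(G)\ge\rho(T_{n,2})$ contains all of $C_3,\dots,C_\ell$ if and only if $n\ge n_0(\ell-3)$. For odd $\ell$, this condition is also equivalent to $Ex_{sp}(n,C_\ell)=\{T_{n,2}\}$.
\end{cor}

Our argument does not identify the extremal graphs below the threshold.

\begin{prob}
Determine $Ex_{sp}(n,\theta_{r+1})$ for $r+3\le n<n_0(r)$.
\end{prob}

As in \cite{ZL}, we study paths with both ends in the neighborhood of a vertex of largest Perron entry. The use of the polynomial $\lambda^2-(k-1)\lambda-k(n-k)$ for such problems goes back to Nikiforov \cite{N10}; see also Gao and Hou \cite{GH}. We also use P\'osa's rotations and Kopylov's idea \cite{Ko} of comparing two cores of a graph. To reach an exact length, we grow a path while keeping two vertices off it, and insert them at the end. Section \ref{s2} contains the tools, Section \ref{s3} proves Theorem \ref{main}, and Section \ref{s4} derives the corollaries.

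\section{Preliminaries}\label{s2}

Graphs are simple, $|J|$ is the order of $J$, and $d_U(v)$ is the number of neighbors of $v$ in $U$. A \emph{$2$-chord} of a path or cycle is an edge joining two vertices at distance two on it. A vertex with two consecutive neighbors on a path can be \emph{inserted} between them, which creates a $2$-chord. This is possible whenever it has more than $\lceil p/2\rceil$ neighbors on a path of order $p$.

If $v_1\cdots v_p$ is a path and $v_p\sim v_i$, then $v_1\cdots v_iv_pv_{p-1}\cdots v_{i+1}$ is a \emph{rotation} of it. If $v_p$ has $h$ neighbors on the path, then rotations give $h$ different last vertices, counting $v_p$.

\begin{lem}\label{ham}
Let $J$ be a graph of order $p\ge3$.

\noindent{\rm(i) (Ore; Bondy and Chv\'atal \cite{BC})} If the ends of a Hamilton path have degree sum at least $p$, then $J$ is Hamiltonian. Hence joining two vertices with degree sum at least $p$ does not affect Hamiltonicity.

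\noindent{\rm(ii) (P\'osa \cite{Po})} If $0\le g\le p-2$ and $\delta(J)\ge(p+g)/2$, then every linear forest of $J$ with $g$ edges lies on a Hamilton cycle.
\end{lem}

\begin{lem}\label{apex}
Let $C$ be a cycle in a graph $J$, and let $X\subsetneq V(C)$ satisfy $\delta(J[X])\ge h$. Suppose that three consecutive vertices of $C$ lie in $X$, and that at most $2h$ edges of $C$ meet $X$. Then for some $z\in X$ there is a cycle $C'$ on $V(C)\setminus\{z\}$ which contains every edge of $C$ with an end outside $X$, and on which $z$ has two consecutive neighbors.
\end{lem}

\begin{proof}
Write $C=zv_1\cdots v_pz$ with $z,v_1,v_p\in X$ and $v_2\notin X$. Let
\[
I=\{1\}\cup\{i:v_{i+1}\in X,\ v_{i+1}\sim v_1\},\qquad I'=\{i:v_i\in X,\ v_i\sim v_p\}.
\]
Then $|I|\ge h$ and $|I'|\ge h-1$. For $i\in I\cup I'$ the edge $v_iv_{i+1}$ meets $X$, and $C-z$ has at most $2h-2$ such edges. So there is an $i\in I\cap I'$. If $i=1$, add $v_1v_p$ to $C-z$. Otherwise $v_i,v_{i+1}\in X$, and we replace $v_iv_{i+1}$ by $v_1v_{i+1}$ and $v_iv_p$. The resulting cycle $C'$ has at most $2h-1$ edges meeting $X$. Thus two of the $h$ or more neighbors of $z$ in $X$ are consecutive on $C'$.
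\end{proof}

From now on $r\ge2$, $t=r+2\in\{2k,2k+1\}$, and $\tau=\rho(T_{n,2})=\sqrt{\lfloor n^2/4\rfloor}$. Thus $\theta_{r+1}$ is a cycle of length $t+1$ with a $2$-chord. Put $\epsilon(\lambda)=0$ if $t=2k$, put $\epsilon(\lambda)=2k/(\lambda-1)$ if $t=2k+1$, and let
\[
f(\lambda)=\lambda^2-(k-1)\lambda-k(n-k)-\epsilon(\lambda).
\]
This function is increasing for $\lambda\ge k$.

\begin{lem}\label{thr}
{\rm(i)} If $n\ge n_0(r)$, then $n\ge5k-1$, $\tau>\frac52k-0.54$, $\tau\ge t$ and $f(\tau)>0$.

\noindent{\rm(ii)} If $3\le n<n_0(r)$, then some non-bipartite graph of order $n$ has spectral radius at least $\tau$ and no cycle longer than $t$.
\end{lem}

\begin{proof}
Since $5k^2-6k+1\ge(2k-1)^2$, we have $n_0(r)\ge5k-1$. The two bounds on $\tau$ in (i) follow, using $\tau>\frac n2-\frac1{4(n-1)}$ and $n_0(3)=10$. In (ii), take $K_n$ if $n\le2k$. If $(r,n)=(3,9)$, take the join $K_1\vee2K_4$, whose spectral radius is $\frac12(3+\sqrt{41})>\sqrt{20}$.

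In all other cases $n\ge2k+1$. Let $\Delta=n^2-(6k-2)n+4k^2=(n-3k+1)^2-(5k^2-6k+1)$, which is odd for odd $n$ and divisible by $4$ for even $n$. Then $n\ge n_0(r)$ is equivalent to $\Delta\ge1$ if $t=2k$, and to $\Delta\ge4$ if $t=2k+1$. Moreover,
\[
f(\tau)+\epsilon(\tau)=\begin{cases}\Delta/4&\text{if $n$ is even},\\ (\Delta-1)/4+(k-1)(\frac n2-\tau)&\text{if $n$ is odd},\end{cases}
\]
and $0<(k-1)(\frac n2-\tau)<\frac18$ for odd $n$. So for $t=2k$ we have $f(\tau)>0$ exactly when $n\ge n_0(r)$.

The same holds for $t=2k+1$. Indeed, if $n\ge n_0(r)$, then $f(\tau)+\epsilon(\tau)\ge1\ge\epsilon(\tau)$. Here $\epsilon(\tau)=1$ only for $(k,n)=(2,10),(3,14)$, where the left side is $4$ and $2$, respectively. If $n<n_0(r)$, then $f(\tau)+\epsilon(\tau)<\frac58<\frac{4k}n<\epsilon(\tau)$.

Finally, let $S=K_k\vee\overline{K}_{n-k}$, with one edge added if $t=2k+1$. It has no cycle longer than $t$, and its eigen-equations give $f(\rho(S))=0$. Hence $\rho(S)\ge\tau$ whenever $f(\tau)\le0$.
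\end{proof}

Now let $n\ge n_0(r)$, and let $G$ be a $\theta_{r+1}$-free graph of order $n$ with $\rho=\rho(G)\ge\tau$. Take a nonnegative eigenvector $x$ for $\rho$ with largest entry $x_u=1$, and write $x(U)=\sum_{v\in U}x_v$. Then $x_v\le d_G(v)/\rho$ for every $v$.

Let $H$ be obtained from $G-u$ by deleting the edges with both ends outside $N(u)$. Choose a component $F$ of $H$ maximizing $x(V(F)\cap N(u))/|F|$. Set
\[
A=V(F)\cap N(u),\qquad B=V(F)\setminus A,\qquad a=|A|,\quad b=|B|,\quad m=a+b.
\]
The set $B$ is independent in $F$. Let $F^+$ be $F$ together with $u$ and the edges from $u$ to $A$. It contains all edges of $G$ meeting $A$. Since $x(N(u))=\rho>\frac{n-1}2$,
\begin{equation}\label{e1}
x(A)\ge\frac{\rho m}{n-1}>\frac m2.
\end{equation}
Summing the eigen-equations over $A$ gives
\begin{equation}\label{e2}
\rho\,x(A)\le\sum_{v\in A}\big(1+d_B(v)+d_A(v)x_v\big).
\end{equation}

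We identify subsets of $V(F)$ with the subgraphs of $F$ that they induce. For a subgraph $J\subseteq F$, let $d^+_J(v)$ be the degree of $v$ in $J$, increased by one if $v\in A$. The \emph{$h$-core} of $J$ is what remains after repeatedly deleting vertices with $d^+\le h$. It is the largest subgraph of $J$ in which $d^+\ge h+1$ everywhere. For $c\ge k-1$ define
\[
E_c(J)=\sum_{v\in A\cap V(J)}\big(1+d_B(v)+\max\{d_A(v)-c,0\}\big),
\]
where the degrees are taken in $J$. By (\ref{e2}),
\begin{equation}\label{e3}
(\rho-c)\,x(A)\le E_c(F).
\end{equation}
If $v\in A$ and $d_J^+(v)\le k$, then the maximum in the term of $v$ is zero. Deleting any vertex lowers the term of each of its neighbors by at most one. Therefore
\begin{equation}\label{e4}
E_c(J)\le E_c(J-v)+d_J^+(v)\qquad\text{whenever }d_J^+(v)\le k.
\end{equation}
From (\ref{e1}), (\ref{e3}) and $f(\rho)>0$ we obtain
\begin{equation}\label{e5}
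E_{k-1}(F)>\frac{k(n-k)m}{n-1}=k(m+1-k)+k(k-1)\Big(1-\frac m{n-1}\Big).
\end{equation}

\begin{lem}\label{core}
We have $a\ge k$. If $J\subseteq F$ contains at least $k$ vertices of $A$ and $E_{k-1}(F)\le E_{k-1}(J)+k(m-|J|)$, then the $k$-core of $J$ is nonempty.
\end{lem}

\begin{proof}
If $a<k$, then $E_{k-1}(F)\le a(m+1-a)\le a(n-a)m/(n-1)$, contrary to (\ref{e5}). If the $k$-core of $J$ is empty, stop the deletion when exactly $k$ vertices of $A$ remain. The remaining graph $J'$ has $E_{k-1}(J')\le k(|J'|+1-k)$. By (\ref{e4}), $E_{k-1}(F)\le k(m+1-k)$, again contrary to (\ref{e5}).
\end{proof}

\section{Spectral extrema for theta graphs}\label{s3}

\noindent{\bf Proof of Theorem \ref{main}.}
Necessity follows from Lemma \ref{thr}(ii). For sufficiency we keep the notation above and show that $G\cong T_{n,2}$.

Call a path in $G-u$ \emph{rich} if its last vertex lies in $N(u)$, and either the path has a $2$-chord or its last two vertices lie in $N(u)$. Closing such a path through $u$ shows that
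\begin{equation}\label{rich}
\text{no rich path of order $t$ starts in $N(u)$.}
\end{equation}
On a path $v_1\cdots v_{t+1}$ in $F$, one of $v_t,v_{t+1}$ lies in $A$. Applying (\ref{rich}) to $v_t\cdots v_1$ or $v_{t+1}\cdots v_2$, we see that
\begin{equation}\label{aaa}
\text{no path of order $t+1$ in $F$ starts with three vertices of $A$.}
\end{equation}
A vertex $v$ of a set $W\subseteq V(F)$ is \emph{full} in $W$ if $d^+_W(v)\ge k+1$. We call $W$ \emph{exceptional} if $t=5$ and $W$ induces a triangle with a pendant edge whose vertex of degree three lies in $B$.

\begin{claim}\label{last}
Let a non-exceptional set $W$ consist of a path $Q=q_1\cdots q_{t-3}$ in $F$ and two further vertices $z_1,z_2$. Suppose that $z_1,z_2$ are full in $W$, and that $q_1$ is full or lies in $A$. Then $W$ contains rich paths of orders $t-2$ and $t-1$ starting at the same vertex $y$, where $y=q_{t-3}$ or $y$ is not full.
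\end{claim}

\begin{proof}
First let $q_1\in A$. Each of $z_1,z_2$ has at least $k$ neighbors on the path $uQ$, whose order is at most $2k-1$. If one of them can be inserted, then the other has $k+1$ neighbors on the new path and can be inserted too. Deleting $u$ and reversing gives the two rich paths.

Otherwise $t=2k+1$, $z_1\sim z_2$, and each of $z_1,z_2$ has exactly the neighbors $u,q_2,q_4,\dots,q_{2k-2}$ on $uQ$. In particular $z_1,z_2\in A$. If $q_1$ is full, then $q_1\sim q_i$ for some odd $i\ge3$, and we take
\[
q_{2k-2}\cdots q_2z_1z_2\qquad\text{and}\qquad q_{2k-2}\cdots q_iq_1\cdots q_{i-1}z_1z_2.
\]
If $q_1$ is not full, take $Qz_1z_2$, together with $q_1\cdots q_{2k-4}z_2q_{2k-2}z_1$ if $k\ge3$ and $q_1q_2z_1$ if $k=2$. In the last case $q_2\in A$, because $W$ is not exceptional.

Now let $q_1\in B$. It has at least $k-1$ neighbors on $Q-q_1$, a path of order at most $2k-3$. If it can be inserted there, we return to the first case. Otherwise $t=2k+1$, and the neighborhood of $q_1$ in $W$ is $X=\{z_1,z_2,q_2,q_4,\dots,q_{2k-2}\}\subseteq A$.

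For odd $i$, consider the path $Q_i=q_i\cdots q_1q_{i+1}\cdots q_{2k-2}$. If $q_i$ is not full, apply the first case to the reverse of $Q_i$. If $q_i$ is full, apply the argument so far to $Q_i$. This finishes the proof unless all $k-1$ vertices $q_i$ with $i$ odd lie in $B$ and are adjacent to all $k+1$ vertices of $X$.

In that situation $X$ spans an edge $e$, since $z_1$ is full. If $k=2$, we can choose $e$ to contain $q_2$, because $W$ is not exceptional. Starting at $q_{2k-2}$, take a path of order $2k-1$ alternating between $X$ and $B$ and having $e$ as a $2$-chord. Also take a path of order $2k$ which uses $e$ and otherwise alternates. Both are rich.
\end{proof}

Let $K$ be the $k$-core of $F$, which is nonempty by Lemma \ref{core}. In $K$, the vertices of $A$ have degree at least $k$ and those of $B$ have degree at least $k+1$. So every component of $K$ contains at least $k+1$ vertices of $A$. We distinguish two cases.

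\medskip
\noindent{\bf Case 1. Every component of $K$ has at least $t$ vertices.}

\begin{claim}\label{large}
$K\cap A$ contains no path of order three.
\end{claim}

\begin{proof}
Suppose that such a path lies in a component $K'$ of $K$. A vertex of a set $W\subseteq K'$ is \emph{closed} if all its neighbors in $K'$ lie in $W$, and \emph{open} otherwise. Closed vertices are full.

Consider the paths $v_1\cdots v_p$ in $K'$ with $3\le p\le t+1$ and $v_1,v_2\in A$, such that $v_3\in A$ or $v_h\sim v_{h+2}$ for some $h\ge2$. Let $P$ be a longest one. If $p\ge t$, then $v_t\in B$ by (\ref{rich}). If $p=t+1$, then $v_{t+1}\in A$, and deleting $v_1$ or $v_{h+1}$ and reversing contradicts (\ref{rich}). If $p=t$, then $v_t$ is closed in $V(P)$, and inserting it into $v_1\cdots v_{t-1}$ contradicts (\ref{rich}). Hence $p\le t-1\le2k$.

The vertex $v_p$ is closed. It can be inserted into $uv_1\cdots v_{p-1}$ if $v_p\in A$, and into $v_2\cdots v_{p-1}$ if $v_p\in B$. This gives another path of the above kind on $V(P)$, ending at $v_{p-1}$. So $v_{p-1}$ is closed too.

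A \emph{configuration} on $W$ is a partition of $W$ into a path $Q$ and two closed vertices $z_1,z_2$, such that the first vertex of $Q$ is closed or lies in $A$. We have just found one on $V(P)$. Choose one with $V(P)\subseteq W$, $|W|\le t-1$ and $|W|$ maximum. Since $|K'|\ge t$, some vertex of $Q$ is open.

We may assume that the last vertex of $Q$ is open. This is clear, after reversing $Q$ if necessary, unless both ends are closed. So suppose that they are.
\begin{itemize}
\item If neither $z_1$ nor $z_2$ is adjacent to both ends, then the ends have degree sum at least $2k-2\ge|Q|$ in $V(Q)$. Hence $V(Q)$ spans a cycle. Delete an edge of this cycle between a closed vertex and an open one.
\item If $z_1$, say, is adjacent to both ends, then the cycle formed by $Q$ and $z_1$ has three consecutive closed vertices. So it has consecutive vertices $v,z,y$ with $v,z$ closed and $y$ open. Delete $z$ from the cycle and let it replace $z_1$.
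\end{itemize}
Either way we get a configuration on $W$ whose path runs from a closed vertex to an open one. This path can be extended, so maximality gives $|W|=t-1$.

The set $W$ is not exceptional, since an exceptional set contains no path of the same kind as $P$. By Claim \ref{last}, there are rich paths $R_{t-2}$ and $R_{t-1}$ in $W$, of the indicated orders, starting at an open vertex $y$. Let $w\in K'\setminus W$ be a neighbor of $y$. If $w\in A$, then $wR_{t-1}$ contradicts (\ref{rich}). If $w\in B$ has a neighbor $w'\in K'\setminus W$, then $w'wR_{t-2}$ does. Otherwise $y\in A$ and $w$ has $k+1$ neighbors on $R_{t-1}$. Inserting $w$ contradicts (\ref{rich}) again.
\end{proof}

By Claim \ref{large}, deleting the edges inside $A$ from $K$ does not change $E_{k-1}(K)$. By (\ref{e4}) and Lemma \ref{core}, the resulting bipartite graph has a nonempty $k$-core. So there are nonempty sets $A_0\subseteq K\cap A$ and $B_0\subseteq B$ with $d_{B_0}(v)\ge k$ for $v\in A_0$ and $d_{A_0}(w)\ge k+1$ for $w\in B_0$.

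In the next proof, $L$ denotes a path $w_1y_1\cdots w_{k-1}y_{k-1}$ with $w_i\in B_0$ and $y_i\in A_0$. It can be chosen greedily from any $w_1\in B_0$, avoiding any two given vertices of $A_0$ and any given vertex of $B_0\setminus\{w_1\}$.

\begin{claim}\label{bip}
$\rho\,x(A)\le a(b+1)$, and the inequality is strict if $A$ spans an edge.
\end{claim}

\begin{proof}
If $v_1v_2v_3$ is a path in $A$, then $v_3$ has no neighbor in $B_0$. Indeed, at most two of these vertices lie in $A_0$, so otherwise $v_1v_2v_3L$ or its reverse would contradict (\ref{aaa}) or (\ref{rich}).

Let $X$ be a nontrivial component of $F[A]$. Suppose that $X$ is not a star. Then every vertex of $X$ ends a path of order three in $X$, so $X$ has no neighbor in $B_0$ and is disjoint from $A_0$. Take a shortest path from $X$ to $B_0$. Precede it by two vertices of $X$, and continue it greedily until it contains $k$ vertices of $B_0$, each followed by a vertex of $A_0$. This contradicts (\ref{aaa}). Hence $X$ is a star.

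By (\ref{e2}), it suffices to prove that
\begin{equation}\label{e8}
\sum_{v\in X}d_A(v)x_v<\mu,\qquad\text{where }\mu=\sum_{v\in X}(b-d_B(v)).
\end{equation}
Suppose first that the leaves of $X$ have no neighbors in $B_0$. (If $|X|=2$, either vertex may be taken as the center.) Each leaf $v$ has $d_G(v)\le2+b-k\le b\le n-1-\rho<\rho$, so $x_v<1$. Its edge to the center contributes less than $2$ to the left side of (\ref{e8}), while $v$ contributes at least $k\ge2$ to $\mu$. So (\ref{e8}) holds.

It remains to consider $X=\{v,v'\}$, where both vertices have neighbors in $B_0$. Then $t=2k+1$, since otherwise the reverse of $v'vL$ contradicts (\ref{rich}). If $w\in B$ is a common neighbor of $v$ and $v'$, then neither has a neighbor in $B_0\setminus\{w\}$, as otherwise $v'wvL$ or $vwv'L$ contradicts (\ref{rich}). So they have at most one common neighbor in $B$, and $\mu\ge\max\{2,b-1\}$. If $\mu\ge3$, then (\ref{e8}) is clear. If $\mu=2$, then $b\le3$ and $x_v+x_{v'}\le8/\rho<2$.
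\end{proof}

By (\ref{e1}) and Claim \ref{bip},
\[
\frac{\lfloor n^2/4\rfloor}{n-1}\le\frac{\rho^2}{n-1}\le\frac{a(b+1)}m\le\frac{\lfloor(m+1)^2/4\rfloor}m.
\]
The last expression is strictly increasing for $m\ge2$, and $m\le n-1$. So equality holds throughout. Thus $m=n-1$, $\rho=\tau$, $a(b+1)=\lfloor n^2/4\rfloor$ and $A$ is independent. Equality in (\ref{e2}) makes $A$ complete to $B\cup\{u\}$. Hence $G$ contains $T_{n,2}$ and has the same spectral radius, so $G\cong T_{n,2}$.

\medskip
\noindent{\bf Case 2. Some component $D$ of $K$ has $d\le t-1$ vertices.}
\medskip

We shall reach a contradiction. Write
\[
d=k+j,\qquad|D\cap A|=k+i,\qquad s=t-d,\qquad D^+=D\cup\{u\}.
\]
Then $1\le i\le j$, $1\le s\le k$, and $F^+[D^+]$ has minimum degree at least $k+1$. Directly from the definition,
\begin{equation}\label{e9}
E_{k-1}(D)\le(k+i)(j+1),\qquad E_{k+i-1}(D)\le(k+i)(j+1-i).
\end{equation}

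An \emph{ear} is a path in $F^+$ with both ends in $D^+$ and with a nonempty interior outside $D^+$. An \emph{ear system} is a family of internally disjoint ears whose pairs of ends are the distinct edges of a linear forest on $D^+$. Its \emph{size} is the total number of inner vertices. A vertex of $D^+$ lying on none of its ears is \emph{free}.

\begin{claim}\label{ears}
{\rm(i)} An ear system with at most $s$ ears lies on a cycle of $F^+$ consisting of $D^+$ and the inner vertices.

\noindent{\rm(ii)} An ear system of size $s$ has no free vertex.

\noindent{\rm(iii)} If $s\ge2$, then an ear system of size $s+1$ in which every ear has at least two inner vertices has at most one free vertex.
\end{claim}

\begin{proof}
(i) Add the linear forest to $F^+[D^+]$. Since $|D^+|+s=t+1\le2(k+1)$ and $s\le d-1$, Lemma \ref{ham}(ii) applies. Then replace the edges of the forest by the ears.

(ii) The cycle in (i) has length $t+1$. A free vertex and its two neighbors on the cycle lie in $D^+$. So Lemma \ref{apex}, with $X=D^+$ and $h=k+1$, would give $\theta_{r+1}$.

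(iii) The cycle in (i) has length $t+2$, and at least two of its edges miss $D^+$. Suppose that there are two free vertices. Lemma \ref{apex} with $h=k+1$ removes a vertex $z\in D^+$ and keeps all the ears. The new cycle has length $t+1$, contains a free vertex, and has at most $t-1\le2k$ edges meeting $D^+\setminus\{z\}$. A second application, with $X=D^+\setminus\{z\}$ and $h=k$, gives $\theta_{r+1}$.
\end{proof}

\begin{claim}\label{tail}
If $s\ge2$, then the $s$-core of $F-D$ is empty. In particular, $K=D$.
\end{claim}

\begin{proof}
Otherwise, take a shortest path from $D$ to this core and continue it greedily inside the core. We get a path from $D$ with at least $s+1$ further vertices, all outside $D$. The $s$th or the $(s+1)$st of these lies in $A$. Stopping there and going to $u$ gives a single ear with $s$ or $s+1$ inner vertices and $d-1\ge2$ free vertices, contrary to Claim \ref{ears}.
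\end{proof}

\noindent{\bf Subcase 2.1. $s=1$.}
\medskip

By Lemma \ref{ham}(ii) with $g=0$, the graph $D$ is Hamiltonian. All its vertices are full, so by Claim \ref{last} every vertex of $D$ starts a rich path of order $t-2$ in $D$. Let $w\in F-D$ have a neighbor in $D$. By Claim \ref{ears}(ii), $w\in B$ and this neighbor is unique. By (\ref{rich}), $w$ has no neighbor in $F-D$. Since $F$ is connected, $F-D$ consists of pendant vertices lying in $B$.

Put $\alpha=k+i$. By (\ref{e3}) with $c=\alpha-1$,
\begin{equation}\label{e10}
x(A)\le\frac{\alpha(d+1-\alpha)+m-d}{\rho+1-\alpha}.
\end{equation}
The denominator is at least $2$, because $\rho\ge t$. Hence $x(A)\le m/2$, contrary to (\ref{e1}), provided that
\[
\Big(\alpha-\frac d2\Big)(d+1-\alpha)\le\frac d2(\rho-d).
\]
The left side is at most $(d+2)^2/16$. For $d=2k-1$ the inequality follows from $\rho>\frac52k-0.54$. For $d=2k$ it suffices that $\lfloor(k+1)^2/4\rfloor\le k(\rho-2k)$. This holds for $k\ge5$ by the same bound on $\rho$. It also holds for $k=2$, $n\ge10$, for $k=3$, $n\ge15$, and for $k=4$, $n\ge20$. Two possibilities with $d=2k$ remain.

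If $(k,n)=(4,19)$, then $\rho>9.48$. For $\alpha=5,\dots,8$, inequality (\ref{e10}) gives $x(A)<4.03+\frac{m-8}2<\frac{\rho m}{18}$, contrary to (\ref{e1}).

If $(k,n)=(3,14)$, then $\rho\ge7$, and (\ref{e10}) contradicts (\ref{e1}) unless $\alpha=5$ and $m=6$. In that case $B=\{w\}$, and the eigen-equations give $\frac{42}{13}\le x(A)\le\frac53(1+x_w)\le\frac{10}3$. Thus $x_w>\frac57$, so $w$ has a neighbor $w'$ in $G$ outside $F^+$, and $w'\notin N(u)$. A neighbor of $w'$ in $N(u)$ would lie outside $F$. Together with $w'$ and the rich path of order $t-2$ from $w$, it would contradict (\ref{rich}). So $w'$ is an isolated vertex of $H$ outside $N(u)$. The choice of $F$ now gives $x(A)\ge6\rho/(n-2)\ge\frac72$, a contradiction.

\medskip
\noindent{\bf Subcase 2.2. $2\le s\le k-1$.}
\medskip

Here $k\ge3$ and $d\ge s+2$. Put $\sigma=s+1$ if $j\ge3$ and $d<2s$, and put $\sigma=s$ otherwise.

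\begin{claim}\label{small}
The $\sigma$-core of $F$ has at most $t-1$ vertices.
\end{claim}

\begin{proof}
Suppose not. The $\sigma$-core contains $D$; let $U$ be the set of its other vertices, so $|U|\ge s$. Let $D_0=D$ if $\sigma=s$, and let $D_0$ be $D$ with one vertex removed otherwise. Form $J$ from $F[D_0\cup U]$ by making $D_0$ a clique. In $J$, the vertices of $U\cap A$ have degree at least $s$ and those of $U\cap B$ have degree at least $s+1$. By Claim \ref{tail}, $J$ is connected.

Let $P$ be a path in $J$ containing $D_0$ and fewer than $s$ vertices of $U$. If an end in $U$ has all its neighbors on $P$, then rotations give $s$ possible ends, and one of them lies in $D_0$. So either $P$ can be extended after rotations, or both ends can be moved into $D_0$. In the latter case $V(P)$ spans a cycle, and connectivity gives a path with one more vertex. Thus we may take $P$ with exactly $s$ vertices of $U$.

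If an end in $U\cap B$ has all its neighbors on $P$, a rotation again replaces it by an end in $D_0$. After this, every end in $U\cap B$ has a neighbor in $A$ off $P$. If there is one such end, extend $P$ there. If there are two, extend $P$ at one and delete the other. Now both ends lie in $D_0\cup A$. Close the path through $u$. The segments of this cycle passing through $U$ are at most $s+1\le|D_0|$ ears, and they form an ear system of size $s$ or $s+1$.

Suppose that the size is $s+1$. If all ears had at least two inner vertices, there would be at least $d-s\ge2$ free vertices, contrary to Claim \ref{ears}(iii). So we can delete an ear with one inner vertex. Hence there is a system of size $s$, say with $g$ ears. By Claim \ref{ears}(ii) it has no free vertex. Therefore $D_0=D$ and $d+1\le2g\le2s$, and so $j\le2$.

At least $2g-s\ge d+1-s\ge2j$ ears have a single inner vertex. The ends of each are nonadjacent, since otherwise the cycle of Claim \ref{ears}(i) would have a $2$-chord. For $j=1$ this is impossible, because $D^+$ is then a clique. For $j=2$, we have $|D\cap B|\le1$, every vertex of $D\cap A$ has at least $k-1$ neighbors in $D\cap A$, and at least three of these nonadjacent pairs lie in $A$. Hence $E_{k-1}(D)\le3(k+2)-6=3k$. By (\ref{e4}) and $K=D$, we get $E_{k-1}(F)\le k(m+1-k)$, contrary to (\ref{e5}).
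\end{proof}

Let $\xi=\max\{m-2k,0\}$. Passing from $F$ to its $\sigma$-core and then to $K=D$, we obtain from (\ref{e4}) and Claim \ref{small} that
\begin{equation}\label{e11}
E_c(F)\le E_c(D)+k(m-d)-(k-\sigma)\xi.
\end{equation}
With $c=k-1$, (\ref{e5}) and (\ref{e9}) give
\begin{equation}\label{e12}
(k-\sigma)\xi+k(k-1)\Big(1-\frac m{n-1}\Big)<i(j+1).
\end{equation}

Suppose that $\sigma=s+1$. From $j\ge3$ and $d<2s\le2(k+1-j)$ we get $k\ge3j-1$ and $k-\sigma\ge j-2$. If $m\le\frac34(n-1)$, then the second term in (\ref{e12}) is at least $\frac14(3j-1)(3j-2)\ge j(j+1)$. Otherwise $\xi>\frac14(7k-6)$, and the first term is at least $\frac14(j-2)(21j-13)\ge j(j+1)$. Both contradict (\ref{e12}).

So $\sigma=s$. Put $h=k+1-s$. Then $i\le j\le h$, $2\le h\le k-1$ and $k-\sigma=h-1$. We show that
\begin{equation}\label{e13}
\xi\le i+1\ \text{ if }k\ge4,\qquad\xi\le2\ \text{ if }k=3.
\end{equation}
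Let $k\ge4$. The right side of (\ref{e12}) is at most $(i+2)(h-1)+2$. Hence $\xi\le i+3$ and $m\le3k+2$. The second term in (\ref{e12}) is then at least $k(k-1)\frac{2k-4}{5k-2}>2$, so $\xi<i+2$. Let $k=3$ and $m\ge6$. Then $h=2$, and (\ref{e11}) gives $E_2(F)\le2m+6$. Since $n\ge14$, we have $(\rho-2)\rho/(n-1)\ge\frac{35}{13}$. So (\ref{e1}) and (\ref{e3}) give $\frac{35}{13}m\le2m+6$, that is, $m\le8$. This proves (\ref{e13}).

Now take $c=k+i-1$, and note that $\rho\ge\frac73k$ for $k\ge3$. By (\ref{e1}), (\ref{e3}), (\ref{e9}) and (\ref{e11}),
\[
\Big(\frac{4k}3+1-i\Big)\frac m2<k(m+1-k)-ki+i(h+1-i)-(h-1)\xi.
\]
Rearranging and using $m-2k\le\xi$, we find
\[
\frac{k^2}3<\varphi(\xi):=i(h+1-i)+\frac\xi2\Big(\frac{2k}3+1+i-2h\Big).
\]
The function $\varphi$ is linear, and $\varphi(0)\le k^2/4$. For $k\ge4$, since $h\ge i$,
\[
\varphi(i+1)\le\frac{i+1}2\Big(\frac{2k}3+3-i\Big)-1\le\frac18\Big(\frac{2k}3+4\Big)^2-1\le\frac{k^2}3.
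\]
For $k=3$, we have $\varphi(2)=i(3-i)+i-1\le3$. In view of (\ref{e13}), this is a contradiction.

\medskip
\noindent{\bf Subcase 2.3. $s=k$.}
\medskip

Now $t=2k+1$, $D\subseteq A$, and $D^+$ is a clique of order $k+2$. List the vertices of $F-D$ as $y_1,y_2,\dots$, in the reverse of an order of deletion leading to $K=D$. The \emph{earlier neighbors} of $y_p$ are its neighbors in $F^+$ among $D^+\cup\{y_1,\dots,y_{p-1}\}$. Let their number be $k-\delta_p$, so $\delta_p\ge0$. By (\ref{e4}),
\begin{equation}\label{e14}
E_{k-1}(F)\le k(m+1-k)+2-\sum_p\delta_p.
\end{equation}
For $k=2$ the right side is at most $2m$, contrary to (\ref{e1}), (\ref{e3}) and $\rho\ge5$. So $k\ge3$. Comparing (\ref{e14}) with (\ref{e5}) gives $\sum_p\delta_p\le1$ and $k(k-1)(1-\frac m{n-1})<2$. As $n\ge5k-1$, the latter forces $m\ge2k+2$.

\begin{claim}\label{rigid}
Let $Y$ be a set of $k$ vertices of $F-D$, and let $J=F^+[D^+\cup Y]$. Suppose that all vertices of $Y$ have degree at least $k$ in $J$, except possibly one of degree $k-1$. If $X$ is the set of vertices of $D^+$ with a neighbor in $Y$, and $Y$ contains a linear forest with $e$ edges, then $|X|+e\le k$.
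\end{claim}

\begin{proof}
The graph $J$ has order $t+1=2k+2$. It is not Hamiltonian, since a Hamilton cycle would have two vertices of the clique $D^+$ at distance two. Vertices of $X$ have degree at least $k+2$. By Lemma \ref{ham}(i), we may join them to all vertices of $Y$ of degree at least $k$ without creating a Hamilton cycle. They then have degree at least $2k\ge k+3$, so we may also join them to the exceptional vertex. Now each vertex of $X$ is adjacent to all other vertices, and $J-X$ can be covered by at most $k-e+1$ disjoint paths. Hence $|X|<k-e+1$.
\end{proof}

Apply the claim to $Y=\{y_1,\dots,y_k\}$. The vertex $y_1$ shows that $|X|\ge k-1$. If $|X|=k-1$, then $\delta_1=1$, and both $y_2$ and $y_3$ have an earlier neighbor in $Y$. This gives $e=2$, which is impossible. So $|X|=k$ and $Y$ is independent.

Suppose that some $y_p$ has an earlier neighbor outside $X$, and take $p$ minimal, so $p>k$. Let $Y'$ consist of $y_p$ and $k-1$ of the vertices $y_1,\dots,y_{p-1}$, including as many neighbors of $y_p$ as possible. Then $Y'$ satisfies the hypothesis of Claim \ref{rigid}. This is clear if all earlier neighbors of $y_p$ lie in $D^+\cup Y'$. If they do not, then $y_p$ is adjacent to the other $k-1$ vertices of $Y'$, which therefore have degree at least $k$. Some vertex of $Y'\setminus\{y_p\}$ is adjacent to all of $X$. Moreover, $y_p$ has a neighbor in $D^+\setminus X$ or in $Y'$. This contradicts Claim \ref{rigid}.

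Consequently the two vertices $v,v'$ of $D^+\setminus X$ have no neighbors in $F^+$ outside $D^+$. If one of them is $u$, then $A=D$ and $x(A)\le k+1\le m/2$, contrary to (\ref{e1}). So $v,v'\in A$, and their eigen-equations give $x_v+x_{v'}\le2k/(\rho-1)=\epsilon(\rho)$. Each has exactly $k$ neighbors in $A$. Keeping $x_v$ and $x_{v'}$ in the derivation of (\ref{e3}), instead of bounding them by one, we get from (\ref{e14})
\[
(\rho-k+1)\,x(A)\le E_{k-1}(F)-2+x_v+x_{v'}\le k(m+1-k)+\epsilon(\rho).
\]
On the other hand, (\ref{e1}), $f(\rho)>0$ and $\epsilon(\rho)\le k(k-1)$ give
\[
(\rho-k+1)\,x(A)>\big(k(n-k)+\epsilon(\rho)\big)\frac m{n-1}\ge k(m+1-k)+\epsilon(\rho).
\]
This contradiction rules out Case 2 and completes the proof.\hfill$\square$

\section{Spectral extrema for cycles}\label{s4}

\noindent{\bf Proof of Corollary \ref{cor1}.}
For $r=1$ we have $\theta_2=B_2$, and the book theorem of \cite{ZL} applies because $n\ge7$. For $r\ge2$, the hypothesis and $r+3\ge2k+1$ give $k\le\frac{3-\sqrt5}4n$. So $n\ge(3+\sqrt5)k\ge n_0(r)$, and Theorem \ref{main} applies. Finally, $\theta_{r+1}$ contains both $C_3$ and $C_{r+3}$.\hfill$\square$

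\medskip
\noindent{\bf Proof of Corollary \ref{cor2}.}
The function $n_0$ is nondecreasing. So if $n\ge n_0(\ell-3)$, then Theorem \ref{main} and the case $r=1$ above give $\theta_2,\dots,\theta_{\ell-2}$ in $G$, and hence $C_3,\dots,C_\ell$. If $n<n_0(\ell-3)$, then Lemma \ref{thr}(ii) provides a $C_\ell$-free graph other than $T_{n,2}$ with spectral radius at least $\rho(T_{n,2})$. The last assertion follows because $T_{n,2}$ has no odd cycle.\hfill$\square$

\end{document}
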